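\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{main*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zl}{\hat{\mathbb{Z}}_\ell}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title{Diffeomorphism types of non-negatively curved 7-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A basic problem in Riemannian geometry is to decide which closed manifolds carry a metric of non-negative sectional curvature. Most simply connected examples are quotients of compact Lie groups or of the cohomogeneity one manifolds of Grove and Ziller \cite{GZ1}. It is therefore rare that the problem can be solved for all manifolds with a given cohomology ring. Goette, Kerin and Shankar \cite{GKS} solved it for homotopy 7-spheres, on which the recent preprint \cite{HLY} constructs even positive curvature. In this article we solve it for infinitely many further cohomology rings in dimension 7.

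Following Escher and Ziller \cite{EZ}, consider closed simply connected smooth 7-manifolds $M$ with
$$H^2(M;\Z)=\Z\, u,\qquad H^3(M;\Z)=0,\qquad H^4(M;\Z)=\Z_r\, u^2,\quad r\ge1.$$
Such a manifold has {\it type $E_r$} if it is spin, and {\it type $\bar E_r$} otherwise. The Aloff-Wallach spaces and the Eschenburg spaces $\SU(3)/\!/S^1$ have type $E_r$. Kreck and Stolz \cite{KS1,KS2} classified the manifolds of either type by three invariants $s_1,s_2,s_3\in\Q/\Z$.

Four families are studied in \cite{EZ}. The manifolds $S_{a,b}$ and $\bar S_{a,b}$ are the $\Sph^3$ bundles over $\CP^2$ with Euler number $a-b$, and with $p_1=2a+2b+1$, $w_2\neq0$, respectively $p_1=2a+2b$, $w_2=0$. The manifolds $M^t_{a,b}$ and $\bar M^t_{a,b}$ are the simply connected circle bundles over the $\Sph^2$ bundle over $\CP^2$ with $p_1=1-4t$, respectively $p_1=4t$. By the main theorem of \cite{EZ}, they have type $E_r$ or $\bar E_r$ whenever $H^4$ is finite, and $S_{a,b}$, $M^t_{a,b}$ and $\bar M^{2t}_{a,b}$ admit non-negative curvature. The metrics come from lifting a group action on $\CP^2$ to principal bundles \cite{GZ2}. This method also applies to $\bar S_{a,b}$ if each of $a,b$ is even or a square, and by \cite[Theorem C]{GZ2} the action does not lift otherwise. Cohomogeneity one manifolds with these cohomology rings were identified in \cite{EU}, and moduli spaces of non-negatively curved metrics on examples from \cite{EZ} were studied in \cite{Gd}.

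We will see that no bundle structure or group action on $M$ needs to be assumed.

\begin{main*}
If $r$ is even, every manifold of type $E_r$ or $\bar E_r$ admits a metric with non-negative sectional curvature. If $r$ is odd the same holds, except possibly when
\begin{itemize}
\item[(i)] $M$ is spin, the order of $s_2(M)$ is divisible by $4$, and the order of $s_3(M)$ is odd, or
\item[(ii)] $M$ is not spin, $3$ divides $r$, and $p_1(M)\equiv-u^2 \bmod 3$.
\end{itemize}
\end{main*}

We call the manifolds in (i) and (ii) {\it exceptional}. This property depends only on the homotopy type, and we obtain:

\begin{cor*}
The following closed smooth manifolds admit non-negative sectional curvature:
\begin{itemize}
\item[(a)] All $\bar M^t_{a,b}$, with no restriction on $t$.
\item[(b)] All $\bar S_{a,b}$ with $a\ne b$, except possibly when $a-b$ is odd and $a\equiv b\equiv2\bmod3$.
\item[(c)] All manifolds with finite $H^4$ which are homotopy equivalent to an Eschenburg space, to some $S_{a,b}$ or $M^t_{a,b}$, or to a manifold in (a) or (b).
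\item[(d)] All manifolds of type $\bar E_1$, and at least $504$ of the $672$ oriented manifolds of type $E_1$.
\end{itemize}
\end{cor*}

For instance, the connected sum of any exotic 7-sphere with an Eschenburg space, or with $\Sph^2\times\Sph^5=\bar M^0_{1,0}$, admits non-negative curvature.

One would like to have the Theorem without exceptions. We have not been able to prove this, and our family of examples contains no exceptional manifold. Also, our metrics are not claimed to respect the bundle structures above, so we obtain no new result on vector bundles over $\CP^2$.

The examples are free quotients of 11-dimensional cohomogeneity one manifolds and are Seifert fibered over 4-orbifolds. The idea of replacing bundles by such fibrations is due to \cite{GKS}. There, as in \cite{Go}, generalized Dedekind sums enter the smooth invariants. The new difficulty is to attain prescribed invariants for every $r$. We realize $s_2$ and $s_3$ one prime at a time, and then approximate by integers. To adjust $s_1$ we use an orbifold point whose order has a large square factor, where the variation of the Dedekind sum has a closed form.

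Section 1 contains the tools we need, and Section 2 treats the Kreck-Stolz invariants and the exceptional manifolds. The quotients are constructed in Section 3, and their invariants are computed in Section 4. The Theorem and the Corollary are proved in Section 5.

\section{Preliminaries}

All our metrics are obtained by O'Neill's formula from \cite[Theorem E]{GZ1}:

\begin{thm}[Grove-Ziller]\label{GZ}
Let $H\subset\{K_-,K_+\}\subset G$ be compact Lie groups with $K_\pm/H=\Sph^1$. Then $G\times_{K_-}D^2\cup_{G/H}G\times_{K_+}D^2$ has a $G$-invariant metric with non-negative sectional curvature.
\end{thm}

Next we recall Kawasaki's index theorems \cite{Ka1,Ka2}. Let $X$ be a closed oriented 8-orbifold with cyclic local groups. Let $z$ be the Chern class of a line orbibundle with $w_2(X)=\e z \bmod 2$, where $\e\in\{0,1\}$ and both classes live on the classifying space of $X$. The twisted spin$^c$ Dirac operators and the signature operator give
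\begin{equation}\label{Kaw}
\langle e^{(k+\e/2)z}\hat A(X),[X]\rangle+\delta_k\in\Z,\qquad
\langle \mathcal L(X),[X]\rangle+\delta=\sign X .
\end{equation}
Here $\delta_k$ and $\delta$ are sums over the components $F$ of the space of pairs $(x,g)$, with $g\neq1$ in the local group of $x$. Each summand is the integral over $F$ of the fixed point density of $g$ from \cite{AS}, divided by the order of the generic local group along $F$.

We need two cases explicitly. Let $C(x)=(x+1)/(x-1)$. If a local group $\Gamma$ acts linearly on $\C^4$ and $g\in\Gamma$ has eigenvalues $\xi_1,\dots,\xi_4\ne1$, then $g$ contributes
\begin{equation}\label{isolated}
\pm\frac{\chi_k(g)}{|\Gamma|\prod(1-\xi_i^{-1})}\ \text{ to }\delta_k,\qquad
\pm\frac1{|\Gamma|}\prod C(\xi_i)\ \text{ to }\delta .
\end{equation}
Here $\chi_k$ is a character of $\Gamma$, and the sign compares the orientations of $X$ and $\C^4$. If $F$ has dimension 4, normal bundle $V$, and generic local group $\Z_2$ acting non-trivially on the line bundle, its contribution to $\delta_k$ is
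\begin{equation}\label{invol}
\eta\,\frac{(-1)^k}{8}\Big\langle \frac{k^2z^2}{2}-\frac{p_1(F)}{24}-\frac{p_1(V)}8,[F]\Big\rangle ,
\end{equation}
with a sign $\eta$ independent of $k$.

For a prime $\ell$, let $\Z_{(\ell)}$ be the integers localized at $\ell$ and $\Zl$ the $\ell$-adic integers. We write $x\equiv_\ell y$ if $x-y\in\Zl$. A {\it signed prime} is an integer whose absolute value is prime.

\begin{lem}\label{primes}
Let $k<0$ and $\gcd(x,N)=1$. There are infinitely many signed primes $q\equiv x\bmod N$ such that $k$ is a square mod $q$.
\end{lem}
\begin{proof}
After refining the residue class, we can assume that $4k$ divides $N$. The Kronecker character $(4k/\,\cdot\,)$ is odd since $k<0$, so it equals $1$ on one of the classes $\pm x$. Apply Dirichlet's theorem to this class.
\end{proof}

\begin{lem}\label{approx}
Let $A,P,\Delta$ be non-zero integers, and $\Sigma$ a finite set of primes containing those which divide $2AP\Delta$. Given for each $\ell\in\Sigma$ a solution in $\Zl$ of
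$$A(n_1^2-n_2^2)-P(m_1^2-m_2^2)=\Delta,$$
there are integer solutions arbitrarily close to all of them. If $P\Delta>0$, the same holds for solutions with $m_2=0$.
\end{lem}
\begin{proof}
Set $q_1=n_1+n_2$ and $q_2=n_1-n_2$. If $q_1=0$ in a given solution, then some $m_i\neq0$, and we can perturb $q_1$ and adjust this $m_i$. So assume $q_1\neq0$, and let $d=\prod_{\ell\in\Sigma}\ell^{v_\ell}$, where $v_\ell$ is the valuation of $q_1$ in the solution at $\ell$.

Choose a signed prime $q\notin\Sigma$ such that $q_1=dq$ is close to the given values. Then choose integers $m_i$ close to the given values with $P(m_1^2-m_2^2)+\Delta\equiv0\bmod q$. This congruence is always solvable. It is solvable with $m_2=0$ if $-P\Delta$ is a square mod $q$, which Lemma \ref{primes} allows us to assume when $P\Delta>0$.

The number $q_2=(P(m_1^2-m_2^2)+\Delta)/(Aq_1)$ is integral at all primes outside $\Sigma$, and close to the given values at those in $\Sigma$. Hence $q_2$ and $(q_1\pm q_2)/2$ are integers.
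\end{proof}

\section{Kreck-Stolz invariants}

Let $M$ be oriented and of type $E_r$ or $\bar E_r$, and set $\e=0$ or $1$ accordingly. By \cite{KS1,KS2}, see also \cite[Section 2]{EZ}, $M$ bounds a manifold $W$ with a class $z$ such that $z|M=u$ and $w_2(W)=\e z\bmod 2$. The invariants $s_1,s_2,s_3$ are the values mod 1 on $[W,M]$ of
$$e^{\e z/2}\hat A,\qquad (e^z-1)e^{\e z/2}\hat A,\qquad (e^{2z}-1)e^{\e z/2}\hat A .$$
Products of 4-dimensional classes are evaluated using $H^4(W,M;\Q)\cong H^4(W;\Q)$, and in $\hat A_2=p_1^2/896-\mathcal L_2/224$ one replaces $\mathcal L_2$ by $\sign W$.

\begin{thm}[Kreck-Stolz {\cite[Theorem 3.1]{KS2}}]\label{KS}
Two oriented manifolds, both of type $E_r$ or both of type $\bar E_r$, are diffeomorphic if they have the same $s_1,s_2,s_3$.
\end{thm}

The sum of $TW$ and the line bundle with Chern class $\e z$ is spin. Its spin class $\lambda\in H^4(W;\Z)$ satisfies $2\lambda=p_1+\e z^2$ and reduces to the Wu class $w_4+w_2^2$ of $W$. In terms of the rational numbers $\zeta=z^4$ and $\mu=\lambda z^2$,
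\begin{equation}\label{si}
\begin{aligned}
s_1&=\frac{\lambda^2-\sign W}{224}+\e\,\frac{3\zeta-5\mu}{336},\\
s_2&=\frac{\zeta-\mu}{24},\quad\ \, s_3=4s_2+\frac\zeta2\quad\text{ if }\e=0,\\
s_2&=\frac{3\zeta-\mu}{12},\quad s_3=3s_2+\zeta\quad\,\text{ if }\e=1 .
\end{aligned}
\end{equation}
The class $rz^2$ lifts to $H^4(W,M;\Z)$, and $\pm\zeta$ mod 1 is the self-linking number of the generator $u^2$. Therefore
\begin{equation}\label{constraints}
r\zeta,\ r\mu\in\Z,\qquad\gcd(r\zeta,r)=1,\qquad r\mu\equiv r^2\zeta\bmod2 .
\end{equation}
In particular the orders of $s_2$ and $s_3$ divide $24r$. If $\e=0$ and $r$ is odd, then $4s_2\equiv_20$ and $s_3\equiv_2\zeta/2$.

\begin{prop}\label{28}
The invariant $28\,s_1$ is determined by $r,\e,s_2$ and $s_3$.
\end{prop}
\begin{proof}
Let $\Lambda=H^4(W,M)/\text{torsion}$, with dual lattice $\Lambda^*=H^4(W)/\text{torsion}$. The group $\Lambda^*/\Lambda$ is generated by $z^2$, and has order $r$ by \eqref{constraints}. Since $\lambda$ is characteristic, van der Blij's formula \cite{vdB} gives
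$$\sqrt r\; e^{2\pi i(\sign W-\lambda^2)/8}=\sum_{x\in\Lambda^*/\Lambda}e^{\pi i(x^2-\lambda x)}
=\sum_{j=0}^{r-1}e^{2\pi i\left(\binom j2\zeta+j(\zeta-\mu)/2\right)}.$$
By \eqref{si}, $s_2$ and $s_3$ determine $\zeta$ and $(\zeta-\mu)/2$ mod 1, and hence $(\lambda^2-\sign W)/8$ mod 1. Finally, $28s_1=(\lambda^2-\sign W)/8+\e(5s_2-\zeta)$.
\end{proof}

\begin{prop}\label{exc}
For manifolds of type $E_r$ or $\bar E_r$ one has:
\begin{itemize}
\item[(a)] Being exceptional is a homotopy invariant property.
\item[(b)] No Eschenburg space is exceptional.
\item[(c)] No spin manifold with a free circle action is exceptional.
\end{itemize}
\end{prop}
\begin{proof}
Condition (ii) is homotopy invariant since $p_1$ mod 3 is, by Wu's theorem. So assume from now on that $M$ is spin and $r$ is odd.

Regard $u\colon M\to\CP^\infty$ as an inclusion and use $\Z_2$ coefficients. Then $H^4(\CP^\infty,M)$ is generated by a lift $\xi$ of $z^2$. Since $Sq^2z^2=0$, we have $Sq^2\xi=\partial w$ for a unique $w\in H^5(M)$. On the spin manifold $W$ this gives $0=Sq^2(\xi z)=\partial(wu)+\xi z^2$. Hence $s_3\equiv_20$ if and only if $Sq^2\xi=0$, which depends only on the homotopy type. By Kruggel's results \cite[Theorem 3.4]{Kr1} and \cite[Theorem 0.1]{Kr2}, see \cite[Section 2]{EZ}, $2rs_2$ is an oriented homotopy invariant. This proves (a).

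For an Eschenburg space, the homotopy fiber of $u$ is $\SU(3)$. By the Hurewicz theorem, $\xi$ restricts to the generator of $H^3(\SU(3))$, on which $Sq^2$ is non-zero. This proves (b).

For (c), let $M\to N^6$ be a circle bundle with Euler class $e$ and disk bundle $W$, and write $p=p_1(N)$. By the Gysin sequence, $H^2(N)$ has a basis $e,z$ with $z|M=u$, and multiplication by $e$ is a 2-local isomorphism $H^2(N)\to H^4(N)$. Thus $z^2=ey$ with $y\in H^2(N;\Z_{(2)})$. Moreover $p_1(W)=p+e^2$, and $w_2(N)$ is $e$ or $0$. All products below are evaluated on $N$.

If $w_2(N)=e$, then $W$ is spin and $2s_2=(2ey^2-e^2y-py)/24$. The spin$^c$ index theorem on $N$ gives $py\equiv4y^3+6ey^2+3e^2y\bmod 8$. Hence
$$2s_2\equiv_2(y^3+ey^2+e^2y)/2.$$
Mod 2 we have $ex^2=Sq^2x^2=0$ for all $x$. So $ey^2$ and $e^2y=ez^2$ are even, and $(x,x')\mapsto exx'$ is a symplectic form on $H^2(N;\Z_2)$ for which $y$ is orthogonal to $e$. Thus $y\equiv0$ or $e$, and $y^3$ is even as well. This shows $2s_2\equiv_20$.

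If $w_2(N)=0$, then $w_2(W)=e$. In this case the invariants are computed by inserting a factor $\exp(e/2)$ in their definition, see \cite[Section 2]{EZ}. Expanding, one finds
$$s_{k+1}=(2ey_k^2-py_k)/48,\qquad y_k=k^2y+kz,\quad k=1,2 .$$
As $N$ is spin, $px\equiv4x^3\bmod8$ for all $x$, and hence $s_3\equiv_2(ez^2+z^3)/2$. Suppose $s_3\equiv_20$. Then $ey_1=z^2+ez$ pairs evenly with $z$. It also pairs evenly with $e$, since $Sq^2(ez)=0$. Therefore $y_1$ is divisible by 2, and again $2s_2\equiv_20$.
\end{proof}

\begin{rem*}
For $r=1$, the spin manifolds with a free circle action were classified by Reiser \cite{Re}.
\end{rem*}

\section{Geometry and topology of the quotients}

Our examples depend on eight integers $m_0,m_1,m_2,n_0,n_1,n_2,\nu,\beta$. Set
\begin{equation}\label{Delta}
p_\pm=n_0\nu\pm\beta,\quad P=p_+p_-,\quad \Delta=m_0^2\nu^2(n_1^2-n_2^2)-P(m_1^2-m_2^2).
\end{equation}
We call the parameters {\it admissible} if $m_0,n_0,n_1,\nu$ are odd, $\beta$ is even,
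$$\Delta\ne0,\qquad\gcd(n_0,\beta)=1,\qquad \gcd(m_0\nu P,42\Delta)=1,$$
and one of the following holds:
\begin{itemize}
\item[I.] $m_1,m_2$ are even and $n_2$ is odd.
\item[II.] $m_1,m_2,n_2$ are odd.
\item[III.] $m_1$ is odd, $m_2=0$ and $n_2$ is even.
\item[IV.] $m_1$ is even, $m_2,n_2$ are odd, and $m_0=1$.
\end{itemize}
Then $\Delta\equiv0\bmod4$ in cases I--III, and $\Delta\equiv1\bmod 4$ in case IV. By \eqref{Delta},
\begin{equation}\label{gcd}
\gcd(P,\nu(n_1^2-n_2^2))=\gcd(m_0\nu,m_1^2-m_2^2)=\gcd(\nu,\beta)=1 .
\end{equation}

Let $R(\theta),R'(\theta)\in\SO(3)$ be the rotations by $\theta$ about the third and the first coordinate axis. In $G=S^1\times\SO(3)^3$ consider the circles
\begin{align*}
k_+(\theta)&=(e^{i\theta},R(n_0\theta),R(n_1\theta),R(n_2\theta)),\\
k_-(\theta)&=(1,R'(m_0\theta),R'(m_1\theta),R'(m_2\theta)).
\end{align*}
Both parametrizations are injective, and conjugation by $k_+(\pi)$ inverts $k_-(\theta)$. Hence
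$$H=\{1,k_+(\pi)\},\qquad K_+=\{k_+(\theta)\},\qquad K_-=\{k_-(\theta)\}\cdot H\cong {\rm O}(2)$$
define a manifold $Y^{11}$ as in Theorem \ref{GZ}. The elements $k_+(\theta)$ and $k_-(\theta)$ rotate the normal disks by $2\theta$ and $\theta$. Let
$$L=\{(e^{i\nu\phi},R(\beta\phi),g_1,g_2)\}\cong S^1\times\SO(3)^2,$$
and let $U\subset L$ be the subgroup where $g_1=g_2$.

\begin{prop}\label{free}
The group $U$ acts freely on $Y$. The quotient $B=Y/L$ is a 4-orbifold. Its local groups are trivial except at two points $b_\pm$, with groups $\Z_{|p_\pm|}$, and along a projective plane. There the group is $\Z_{|m_0\nu|}$ at one point $b_0$, and $\Z_{|m_0|}$ elsewhere.
\end{prop}
\begin{proof}
Suppose $l=(e^{i\nu\phi},R(\beta\phi),g_1,g_2)\ne1$ is conjugate in $G$ to an element of $K_\pm$. Angles are taken mod $2\pi$. If this element lay in the non-identity component of $K_-$, we would have $\nu\phi=\beta\phi=\pi$. This is impossible for $\nu$ odd and $\beta$ even.

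If $l$ is conjugate to $k_+(\theta)$, then $\theta=\nu\phi$ and $\beta\phi=\mp n_0\theta$, so $p_\pm\phi=0$. Since $n_0\nu$ is prime to $P$, we have $R(n_0\theta)\ne1$. Thus the conjugating element preserves the third axis in the first $\SO(3)$ factor. Its two orientations give the two $L$-orbits $b_\pm$. If $l\in U$, then also $(n_1^2-n_2^2)\theta=0$, contradicting \eqref{gcd}.

If $l$ is conjugate to $k_-(\theta)$, then $\nu\phi=0$ and $\beta\phi=\pm m_0\theta$, so $m_0\nu\theta=0$. The solutions with $\phi=0$ give a group $\Z_{|m_0|}$ at each point of $L\backslash G/K_-$. This space is the quotient of $\Sph^2$ by $\Z_{|\nu|}$ and the antipodal map, hence a projective plane. The solutions with $\phi\neq0$ occur only at the image $b_0$ of the poles. If $l\in U$, then $(m_1^2-m_2^2)\theta=0$, again contradicting \eqref{gcd}.
\end{proof}

Let $M^*$ be the universal cover of $Y/U$. By Theorem \ref{GZ}, it has a metric with non-negative sectional curvature.

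To determine its topology, write $Y_K$ for the Borel construction of a subgroup $K\subset G$. The three $\SO(3)$ factors define oriented 3-plane bundles $V_0,V_1,V_2$ over $Y_G$, and the character $e^{i\phi}$ defines a class $h\in H^2(Y_L)$. Then $Y/U\simeq Y_U$ is the bundle $\Iso(V_1,V_2)\to Y_L$ of oriented isometries, with fiber $\SO(3)$. We abbreviate
\begin{equation}\label{x}
c=P/m_0^2,\qquad x_i=\nu^2n_i^2-c\,m_i^2\quad(i=1,2),\qquad x_B=4\nu^2+\beta^2-c ,
\end{equation}
so that $x_1-x_2=\Delta/m_0^2$.

\begin{prop}\label{top}
\begin{itemize}
\item[]
\item[(a)] Rationally $p_1(V_i)=x_ih^2$ for $i=1,2$, and $p_1(B)=x_Bh^2$. One can orient $B$ so that $\langle h^2,[B]\rangle=1/(\nu P)$.
\item[(b)] $M^*$ has type $E_r$ in case I, and type $\bar E_r$ in cases II and III. Here $r=|\Delta|/4$ and $u=h$.
\item[(c)] In case IV, $M^*=Y/U$ has type $E_r$, with $r=|\Delta|$ and $2u=h$.
\end{itemize}
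\end{prop}
\begin{proof}
We first use coefficients $\Z[\frac12]$. Since $Y_G=BK_-\cup_{BH}BK_+$, we have $H^*(Y_G)=\Z[\frac12][y,v]/(yv)$. Here $y$ is the class of the character $e^{i\theta}$ of $K_+$, and $v$ is the Pontryagin class of $K_-={\rm O}(2)$. Moreover $p_1(V_i)=n_i^2y^2+m_i^2v$.

Over $Y_G\times BS^1$, the space $Y_U$ is the fiber product of three bundles: the circle bundle with Euler class $y-\nu h$, the bundle $\Iso(V_0,V')$, and $\Iso(V_1,V_2)$. Here $V'$ is associated to $R(\beta\phi)$. The first two bundles give $Y_L$. Now $\SO(3)$ is a $\Z[\frac12]$ homology sphere, and the Euler class of a bundle of isometries is, up to a unit, the difference of the Pontryagin classes. The Gysin sequences thus show that $H^1(Y_U)=H^3(Y_U)=0$, that $H^2(Y_U)$ is free on $h$, and that $H^4(Y_U)$ has generators $h^2,v$ and relations
$$Ph^2+m_0^2v=0,\qquad \nu^2(n_1^2-n_2^2)h^2+(m_1^2-m_2^2)v=0 .$$
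The determinant is $-\Delta$. By \eqref{gcd}, $H^4(Y_U)\cong\Z[\frac12]/\Delta$ is generated by $h^2$.

The first relation already holds on $Y_L$. So rationally $v=-ch^2$ on $B$, which gives $p_1(V_i)$. The virtual bundle $TY-\mathfrak g$ restricts on $BK_\pm$ to the normal disk bundle minus $\mathfrak k_\pm$, and hence has $p_1=4y^2+v$. Since $TB=TY-\mathfrak l=(TY-\mathfrak g)+V_0$, we obtain $p_1(B)=x_Bh^2$.

Projecting the group diagram to $S^1\times\SO(3)$ identifies the space $Y/\SO(3)^2$ with the Brieskorn manifold
$$\{z_0^d+z_1^2+z_2^2+z_3^2=0\}\cap\Sph^7,\qquad d=|n_0|.$$
Here $(w,g)$ acts by $w^2$ on $z_0$ and by $w^dg$ on $(z_1,z_2,z_3)$. As $d$ is odd, this manifold is a 5-sphere \cite{Br}. The circle in $L$ acts on $\C^4$ with weights $2\nu,d\nu,d\nu\pm\beta$, and the polynomial has weight $2d\nu$. Hence $\langle h^2,[B]\rangle=\pm 2d\nu/(2\nu\cdot d\nu\cdot P)$, which finishes (a).

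All isotropy groups of $L$ have odd order, so Borel constructions and quotients have the same 2-local cohomology. The Gysin sequence of the circle action on $\Sph^5$ gives $H^*(Y_L;\Z_{(2)})=\Z_{(2)}[h]/(h^3)$. From $w_2^2=p_1\bmod 2$ we get
$$w_2(B)=h,\qquad w_2(V_i)=(m_i+n_i)h .$$
By van Kampen's theorem $Y_G$ is simply connected. Hence $\pi_1(Y_U)$ is a quotient of the abelian group $\pi_1(G)$, and by the computation above it is a finite 2-group. Its quotient $\pi_1(Y_L)$ is therefore trivial. So $\pi_1(Y_U)$ is $\Z_2$ if $w_2(V_1)=w_2(V_2)$, and is trivial otherwise.

In cases I--III the two classes agree. Thus there is a 4-plane bundle $V$ with $\Lambda^2_+V=V_1$ and $\Lambda^2_-V=V_2$, and $M^*$ is its sphere bundle. Rationally
\begin{equation}\label{V}
e(V)=\tfrac14(x_1-x_2)h^2,\qquad p_1(V)=\tfrac12(x_1+x_2)h^2 .
\end{equation}
The Gysin sequence gives the 2-local cohomology claimed in (b). Away from 2, $M^*$ and $Y_U$ have the same cohomology. Also $w_2(M^*)=w_2(B)+w_2(V_1)=m_1h$, which proves (b).

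In case IV we use the spectral sequence of $\SO(3)\to M^*\to Y_L$. With $\Z_{(2)}$ coefficients $H^2(\SO(3))=\Z_2$ survives. As $H^2(M^*)$ is torsion free, $h$ is twice a generator $u$, and $u$ is non-trivial on the fiber. With $\Z_2$ coefficients, the generator $w$ of $H^1(\SO(3))$ has $d_2w=h$. Hence $d_2(w^3)$ and $d_2(hw)$ are non-zero, and $H^3(M^*;\Z_2)=0$. So $H^3(M^*)$ and $H^4(M^*)$ have no 2-torsion. Finally, $w_2(M^*)$ is a multiple of $h$ and thus vanishes.
\end{proof}

\section{Invariants of the quotients}

The manifold $M^*$ bounds an orbifold $W$, the fiberwise cone over $B$. In cases I--III it is the disk orbibundle of $V$. In case IV, $V$ is only defined up to $\pm1$, the generic fiber is $D^4/\pm1$, and the local groups along $B$ acquire a factor $\Z_2$. In all cases \eqref{V} holds, and it fixes the orientation of $W$ and $M^*$.

Up to homotopy, $M^*$ is an $\Sph^3$ bundle over the classifying space of $W$. Hence $u$ extends to a class $z$ with $w_2(W)=\e z$. Furthermore,
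$$p_1(W)=x_Wh^2,\qquad x_W=x_B+\tfrac12(x_1+x_2).$$
By the Thom isomorphism, $h^4=4/(\nu P(x_1-x_2))$ in cases I--III, and $h^4$ is half of this in case IV. Thus the numbers $\zeta,\mu$ of $W$ are
\begin{equation}\label{zeta}
\begin{aligned}
\zeta^*&=\frac4{\nu c\Delta},&\mu^*&=\frac{x_W+\e}2\,\zeta^*&&\text{in cases I--III},\\
\zeta^*&=\frac1{8\nu c\Delta},&\mu^*&=2x_W\zeta^*&&\text{in case IV}.
\end{aligned}
\end{equation}
We also need the Dedekind sums, cf. \cite{Za},
\begin{equation}\label{Ded}
D_\pm=\frac1{|p_+|}\sum_{\xi^{p_+}=1,\ \xi\neq1}C(\xi^4)\,C(\xi^{2n_0})\,C(\pm\xi^{n_1+n_2})\,C(\pm\xi^{n_1-n_2}).
\end{equation}
Set $D=D_+$ in cases I--III, and $D=\frac12(D_++D_-)$ in case IV.

\begin{prop}\label{inv}
Let $\ell$ be a prime dividing $42r$, and let $S_2,S_3$ be the expressions in \eqref{si} evaluated on $\zeta^*,\mu^*$.
\begin{itemize}
\item[(a)] In cases I--III, $s_i(M^*)\equiv_\ell S_i$ for $i=2,3$. In case IV,
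$$s_2(M^*)\equiv_\ell S_2+\frac{2x_B+3(x_1+x_2-1)}{192\,\nu c},\qquad s_3(M^*)\equiv_\ell S_3+\frac1{16\,\nu c}.$$
\item[(b)] Fix $m_0,n_0,\nu,\beta,\Delta$, the residues of $m_1,m_2$ mod $2m_0\nu$, and those of $n_1,n_2$ mod $2p_-$. Then
$$s_1(M^*)\equiv_\ell\Phi(m_1,m_2,n_1,n_2)\pm D/224$$
for a fixed sign and a fixed polynomial $\Phi$ with rational coefficients.
\end{itemize}
\end{prop}
\begin{proof}
Choose a smooth bounding manifold $W'$ as in Section 2, and apply \eqref{Kaw} to $X=W\cup-W'$. The condition on $w_2(X)$ holds because $M^*$ is simply connected. Characteristic numbers and signatures add under this gluing. If $S_1$ is the first expression in \eqref{si} evaluated on $W$, we obtain, mod 1,
$$s_1=S_1+\delta_0+\delta/224,\qquad s_2=S_2+\delta_1-\delta_0,\qquad s_3=S_3+\delta_2-\delta_0 .$$
In the situation of (b), $\sign W$ is fixed and $S_1$ is a polynomial. There are three kinds of corrections.

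{\it Isolated fixed points.} These occur at $b_\pm$ and $b_0$, and the sum of the terms \eqref{isolated} at each point is rational by Galois invariance. The local groups of $B$ have order prime to $\ell$. Also $1-\xi$ is a unit at $\ell$ for every root of unity $\xi\neq1$ of order prime to $\ell$. So in cases I--III the contributions to $\delta_k$ are $\ell$-integral. In case IV, $|\Gamma|$ has an extra factor 2. But for $g\ne1$ of odd order, the values of $\chi_k/\prod(1-\xi_i^{-1})$ at $(g,1)$ and $(g,-1)$ are $\ell$-integral and congruent mod 2. Hence the same conclusion holds.

The contributions of $b_-$ and $b_0$ to $\delta$ depend only on the data fixed in (b). At $b_+$, the element conjugate to $k_+(\theta)$ acts on $TB$ with angles $2\theta,n_0\theta$, and on $V_i$ with angle $n_i\theta$. Write $e^{i\theta}=\xi^2$ with $\xi^{p_+}=1$. Then the eigenvalues on $TW$ are $\xi^4,\xi^{2n_0},\xi^{n_1+n_2},\xi^{n_1-n_2}$, and in case IV the extra involution changes the sign of the last two. Thus $b_+$ contributes $\pm D$ to $\delta$, with a sign depending only on $B$.

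{\it The projective plane, if $|m_0|>1$.} The group $\Z_{|m_0|}$ acts trivially on the line bundle, and $z$ vanishes rationally on this surface. Hence the contribution to $\delta_k$ is independent of $k$, and cancels in $s_2$ and $s_3$. On the orientation cover, the normal bundle in $W$ is a sum of plane bundles with Euler classes $e$ and $\frac12(m_1\pm m_2)e$, where $e$ belongs to the normal bundle in $B$. The fixed point densities are linear in these classes, with coefficients depending only on the rotation angles. Summing over the group, the contributions to $\delta_0$ and $\delta$ are affine functions of $m_1,m_2$ with rational coefficients, in the situation of (b).

{\it The zero section, in case IV.} It contributes the constant $\frac12\langle e(V),[B]\rangle$ to $\delta$. The involution acts non-trivially on the line bundle, since $u$ is non-trivial on the fiber. So \eqref{invol}, with $z=h/2$, gives $\eta$ times the corrections stated in (a). In particular
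$$s_3\equiv_2\frac{4-2x_B-x_1-x_2+3\eta\Delta}{48\,\nu c\Delta}.$$
Now $x_B$ is odd, $x_1\equiv\Delta\equiv1$ and $x_2\equiv0$ mod 4, and $2s_3\equiv_20$ by Section 2. This forces $\eta=1$. The contribution to $\delta_0$ is then a fixed polynomial.
\end{proof}

Substituting $x_2=x_1-\Delta$, the formulas in case IV become
\begin{equation}\label{IV}
\begin{aligned}
s_2&\equiv_\ell\frac{(\Delta-1)(2x_B+1-3\Delta)+2(3\Delta-1)(x_1-1)}{192\,\nu c\Delta},\\
s_3&\equiv_\ell\frac{2-x_B+2\Delta-x_1}{24\,\nu c\Delta}.
\end{aligned}
\end{equation}

\begin{rem*}
The same computation applies to the Aloff-Wallach space $W_{1,1}$, an $\SO(3)$ bundle over $\CP^2$ with $\nu c=1$, $x_B=3$ and $x_1=\Delta=-3$. It gives $s_2=-1/36$ and $s_3=1/18$, in agreement with \cite[Section 7]{EZ}.
\end{rem*}

We now show how to vary $D$. Define
$$A(g)=\frac{(g^2-1)(g^2+11)}{180},\qquad E(g)=\frac{(g^2-1)(g^2-4)}{45},$$
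$$f(g_0,g_1,g_2)=\begin{cases}-A(g_0)+2E(g_1)+2E(g_2)&\text{in cases I--III},\\[2pt]
-\frac12A(g_0)-g_0^2+g_0+E(g_1)+E(g_2)&\text{in case IV}.\end{cases}$$

\begin{prop}\label{vary}
\begin{itemize}
\item[]
\item[(a)] Let $|p_+|=\rho\sigma$ with $\rho,\sigma>0$ and $\rho\mid\sigma$. Let $D(j)$ be the sum $D$ with the four exponents in \eqref{Ded} replaced by $2+\sigma$, $2-\sigma$, $2+j\sigma$, $2-j\sigma$. Let $g_0,g_1,g_2$ be the greatest common divisors of $\rho$ with $j,j-1,j+1$, with signs chosen so that $g_i\equiv1\bmod4$. Then $D(j)-\frac\sigma\rho f(g_0,g_1,g_2)$ is independent of $j$.
\item[(b)] For each integer $k$ there are $g_i\equiv1\bmod4$, prime to $7$, with $f(g_0,g_1,g_2)/224\equiv_\ell k/28$ for $\ell=2,7$. This condition depends only on the $g_i$ mod $2^8\cdot7$.
\end{itemize}
\end{prop}
\begin{proof}
Put $x=\xi^2$ and $\omega=\xi^\sigma$. The sum runs over the pairs $(x,\omega)\ne(1,1)$ with $\omega^\rho=1$ and $x^\sigma=\omega^2$, and the summand of $D_\pm$ is
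$$\varphi(x)=C(\omega x)\,C(\omega^{-1}x)\,C(\pm\omega^jx)\,C(\pm\omega^{-j}x).$$
The terms with $\omega=1$ do not depend on $j$. Fix $\omega\neq1$. As $\omega$ has odd order, $\varphi$ has at most double poles. With $T=C^2-1$, its partial fraction expansion is
$$\varphi(x)=1+\sum_s\big(c_s\,C(sx)+d_s\,T(sx)\big),$$
where $1/s$ runs over the poles. Here $\varphi(1/x)=\varphi(x)$ implies $c_{1/s}=-c_s$, so that the constant term is $\varphi(\infty)=1$.

We have $\sum_{x^\sigma=w}C(x)=\sigma C(w)$ and $\sum_{x^\sigma=w}T(x)=\sigma^2T(w)$. Since $s^\sigma=s^{-\sigma}=\pm1$, the terms with $c_s$ cancel, and
$$\sum_{x^\sigma=\omega^2}\varphi(x)=\sigma+\sigma^2\sum_sd_s\,T(s^\sigma\omega^2).$$
The coefficient $d_s$ vanishes at a simple pole. At a double pole it is the value of the other two factors. With $\omega=e^{2i\theta}$, the last sum is therefore
\begin{align*}
-\cot^2\theta\,\csc^22\theta&=-\tfrac14\csc^4\theta&&\text{for $D_+$, if }\omega^j=1,\\
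2\cot^22\theta\,\csc^22\theta&=2\csc^42\theta-2\csc^22\theta&&\text{for $D_+$, if }\omega^j=\omega^{\pm1},\\
-\tan^2\theta\,\sec^22\theta&=2\sec2\theta-\sec^22\theta-\sec^2\theta&&\text{for $D_-$, if }\omega^j=1,
\end{align*}
and zero otherwise. For $g\equiv1\bmod4$, the classical sums over $\omega^g=1$, $\omega\neq1$, are
$$\sum\csc^2\theta=\frac{g^2-1}3,\qquad\sum\csc^4\theta=4A(g),$$
$$\sum\sec^2\theta=g^2-1,\qquad\sum\sec2\theta=g-1 .$$
The first three are unchanged if $\theta$ is replaced by $2\theta$. So the three lines above sum to $-A(g_0)$, to $2E(g_1)+2E(g_2)$, and to $2(g_0-g_0^2)$. This proves (a).

In (b) the primes 2 and 7 can be treated separately. At 2 we have $A(g)\equiv E(g)\equiv g^2-1\bmod32$, which runs through all multiples of 8 for $g=1,5,9,13$. So it suffices to vary $g_0$ in cases I--III and $g_1$ in case IV, keeping the other two equal to 1.

Mod 7 we have $A(1),A(2),A(3)\equiv0,2,4$ and $E(1),E(3)\equiv0,4$. In cases I--III, $f$ thus attains $\{0,3,5\}+\{0,1,2\}=\Z_7$. In case IV, $\frac12A(g)+g^2-g\equiv0,1,2,3$ for $g\equiv1,3,-1,2$. So $f$ attains $\{0,4,5,6\}+\{0,4\}=\Z_7$. The last claim holds since $360f$ has integer coefficients.
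\end{proof}

\section{Comparison of invariants}

Let $M$ be an oriented manifold of type $E_r$ or $\bar E_r$ which is not exceptional, with $\zeta,\mu$ as in Section 2. We select a case and a value of $\Delta$ as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
$M$ & case & $\Delta$\\ \hline\hline
spin, $r\zeta$ odd & I & $-4r$\\ \hline
not spin, $r$ even & II & $-4r$\\ \hline
not spin, $r$ odd & III & $-4r$\\ \hline
spin, $r\zeta$ even (hence $r$ odd) & IV & $\pm r\equiv1\bmod4$\\ \hline
\end{tabular}
\end{center}

\subsection{The invariants $s_2$ and $s_3$}

\begin{prop}\label{local}
For each prime $\ell$ dividing $42r$ there are parameters in $\Zl$, with the selected $\Delta$ and with $m_0\nu P$ a unit, for which the formulas in Proposition \ref{inv}(a) give $s_2(M)$ and $s_3(M)$ mod $\Zl$. They satisfy $m_2=0$ in case III and $m_0=1$ otherwise. For $\ell=2$ they have the parities required for admissibility.
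\end{prop}
\begin{proof}
As $\nu$ will be a unit, we use the variables $\alpha=\nu n_0$ and $y_i=\nu n_i$. Thus $cm_0^2=\alpha^2-\beta^2$ and $x_i=y_i^2-cm_i^2$.

Leave aside for now case IV with $\ell=2$. Replacing $(\zeta,\mu)$ by $(\zeta+1,\mu+1+2\e)$ does not change $s_2,s_3$ mod $\Zl$ if $\ell$ is odd or $\e=1$. By \eqref{constraints} we can therefore assume that $\kappa=r\zeta$ is a unit in $\Zl$. Then $\tau=\mu/\zeta\in\Zl$, and $\tau\equiv r\bmod2$ if $\ell=2$. In cases I--III it suffices, by \eqref{zeta}, to arrange
\begin{equation}\label{goal}
\nu=-1/(c\kappa),\qquad x_W\equiv2\tau-\e\bmod 48r/(1+\e),\qquad x_1-x_2=-4r/m_0^2 .
\end{equation}

{\it Cases I, II, IV, with $\ell$ odd.} Take $m_0=\alpha=c=1$ and $\beta=0$. A suitable unit $\nu$ gives $\zeta^*=\zeta$. Every element of $\Zl$ is a difference of two squares, so we can choose $x_1,x_2$ with $x_1-x_2=\Delta$ and $\mu^*=\mu$. The corrections in case IV lie in $\Zl$; for $\ell=3$ this holds since $x_B=4\nu^2-1\equiv0\bmod3$.

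{\it The prime $\ell=2$.} Take $m_0=\alpha=1$ and $\beta\in\{0,2\}$. Then $c=1-\beta^2$, and $x_B\equiv3\bmod8$ for every unit $\nu$. Units congruent to 1 mod 8 are squares. So every $x_i\equiv\beta^2\bmod8$ is attained with $m_i=1$ and $y_i$ odd. In cases I--III define $\nu$ by \eqref{goal}.

In case I take $\beta=0$. The required values $x_{1,2}=2\tau-x_B\mp2r$ are 1 mod 4. They are attained by $y_i=(x_i+1)/2$ and $m_i=(x_i-1)/2$, which have the right parity.

In case II the required values are $x_{1,2}=2\tau-1-x_B\mp2r$. They are divisible by 4 and lie in one class mod 8, which does not depend on $\beta$. Choose $\beta$ with $\beta^2$ in this class.

In case III take $y_2\in\{0,2\}$ and $\beta=2-y_2$. Then $x_1=y_2^2-4r\equiv\beta^2\bmod8$ is attained. Furthermore $x_W\equiv3+y_2^2-2r\bmod 8$. Both $3-2r$ and $2\tau-1$ are 1 mod 4, so one choice of $y_2$ satisfies \eqref{goal}.

In case IV we have $s_3(M)\equiv_20$. Since $M$ is not exceptional, $s_2(M)\equiv_20$ or $\frac12$. Take $\nu=1$, $\beta^2\equiv1-\Delta\bmod8$, $m_1=0$ and $y_1\in\{1,3\}$. Then $x_2=x_1-\Delta\equiv\beta^2\bmod8$ is attained. In \eqref{IV} the numerator of $s_3$ is divisible by 8. In the numerator of $s_2$ the first summand is divisible by 32, and the second is 0 or 32 mod 64 according to $y_1$. So both values of $s_2$ occur.

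{\it Case III, with $\ell$ odd.} We take $c=\pm1$ and set $Q=2\tau-1-4/\kappa^2$. With $\nu$ as in \eqref{goal}, the remaining conditions are
\begin{equation}\label{III}
\begin{gathered}
\beta^2+y_2^2-2r/m_0^2\equiv Q+c\bmod 3r,\\
\alpha^2-\beta^2=cm_0^2,\qquad y_1^2-cm_1^2=y_2^2-4r/m_0^2 .
\end{gathered}
\end{equation}
The last equation is always solvable if $c=1$. If $c=-1$, it is solvable when its right hand side has even valuation, since units are sums of two squares.

Let $\ell\geq5$. If $\ell\nmid r$, take $c=m_0=\alpha=1$ and $\beta=y_2=0$. Now assume $\ell\mid r$. If $Q+1$ is a unit or $\ell\equiv1\bmod4$, take $c=1$ and solve $\beta^2+y_2^2=Q+1$. Then set $(m_0,\alpha)=(3\beta/4,5\beta/4)$ if $\beta$ is a unit, and $(1,\sqrt{1+\beta^2})$ if not. Otherwise $\ell\equiv3\bmod4$ and $Q-1$ is a unit. The conic $\beta^2+y_2^2=Q-1$ then has $\ell+1>4$ points mod $\ell$, and hence a solution in units. Take $c=-1$, $m_0=\beta$ and $\alpha=0$.

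Let $\ell=3$. If $3\mid r$, then $p_1(M)\equiv(2\tau-1)u^2\equiv(Q+1)u^2\bmod3$. Since $M$ is not exceptional, $Q+1\equiv1$ or $0$ in this situation. If $3\mid r$ and $Q+1\equiv1$, take $c=m_0=\alpha=1$, $\beta=0$ and $y_2=\sqrt{Q+1+2r}$.

If $9\mid r$ and $Q+1\equiv0$, take $c=-1$, $m_0=\beta$ and $\alpha=0$. Set $y_2=3$ if $27\mid r$, and $y_2=0$ if not. By Hensel's lemma the first condition in \eqref{III} has a solution $\beta\equiv1\bmod 3$. The right hand side of the last equation has valuation 2.

There remain the cases $3\nmid r$, and $r\equiv\pm3\bmod9$ with $Q+1\equiv0$. Here we take $c=m_0=\alpha=1$, $\beta=0$ and $\nu=-1/\kappa'$, for a unit $\kappa'\equiv\kappa\bmod r$ in $\hat\Z_3$. Then $\zeta^*\equiv_3\zeta$, and it suffices to match $s_2$. This means
$$(6+2r-y_2^2)\kappa'-4/\kappa'\equiv(6-2\tau)\kappa\bmod3r .$$
If $3\nmid r$, the left hand side takes all values mod 3 for $y_2\in\{0,1\}$ and $\kappa'=\pm1$. Otherwise let $y_2=0$. Then $\kappa'=\kappa$ is a simple root mod 3, and Hensel's lemma applies.
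\end{proof}

\subsection{Proof of the Theorem}

Fix solutions as in Proposition \ref{local}, and let $N$ be a sufficiently high power of $42r$. Consider admissible parameters in the selected case, with the selected $\Delta$, which are congruent to these solutions mod $N$. By Propositions \ref{top} and \ref{inv}, $M^*$ has the same type as $M$. Moreover
\begin{equation}\label{match}
s_2(M^*)=s_2(M),\qquad s_3(M^*)=s_3(M),
\end{equation}
since the orders of these invariants divide $24r$. We construct 28 such sets of parameters with distinct values of $s_1$.

For each $k=0,\dots,27$ choose three signed primes $g_{k,0},g_{k,1},g_{k,2}$ as in Proposition \ref{vary}(b). By Lemma \ref{primes}, we can assume that their 84 absolute values are distinct and prime to $42r$, and that $-r$ is a square modulo each of them. Let $\rho$ be the product of the absolute values. Choose $j_k$ congruent to $0,1,-1$ modulo $g_{k,0},g_{k,1},g_{k,2}$, and to 2 modulo the other prime factors of $\rho$. The divisors attached to $j_k$ in Proposition \ref{vary}(a) are then exactly the $g_{k,i}$.

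Next we choose $p_+,m_0,\nu,n_0$, in this order, independently of $k$, and each in its prescribed class mod $N$.
\begin{itemize}
\item Let $p_+=\rho^2q$, where $q$ is a signed prime modulo which $-r$ is a square. Then $-|\Delta|$ is a square mod $p_+$. Set $\sigma=\rho|q|$, and choose an integer $w$ with $w(2+\sigma)\equiv4\bmod p_+$.
\item In case III let $m_0$ be a prime not dividing $p_+$. Otherwise let $m_0=1$.
\item Let $\nu\ne\pm m_0$ be a signed prime with $4w^2m_0^2\nu^2\equiv-|\Delta|\bmod p_+$, and such that $-r$ is a square mod $\nu$.
\item Let $2n_0\equiv w(2-\sigma)\bmod p_+$, and require that $P=p_+(2n_0\nu-p_+)$ be negative and congruent to $r$ mod $m_0$.
\end{itemize}
These choices are possible by Lemma \ref{primes} and the Chinese remainder theorem. Set $\beta=p_+-n_0\nu$. Then $\gcd(n_0,\beta)=1$, and $m_0,\nu,p_+,p_-,42r$ are pairwise coprime.

It remains to solve the last equation in \eqref{Delta} for $m_1,m_2,n_1,n_2$. At the primes dividing $42r$ we have the solutions fixed above. The gradient of the equation does not vanish at them, since $\Delta\ne0$. So they persist, with a small change, when $m_0,\nu,P$ are replaced by nearby values. By making the preceding choices modulo a higher power of $42r$, we can assume that this change is zero mod $N$. At the other relevant primes we use the following solutions.
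\begin{itemize}
\item For $\ell\mid P$ take $m_1=m_2=0$. Set $n_1+n_2=w(2+j_k\sigma)$ if $\ell\mid p_+$, and $n_1+n_2=1$ if $\ell\mid p_-$. The equation then determines $n_1-n_2$.
\item For $\ell\mid m_0\nu$ take $n_1=n_2=0$ and $m_1^2-m_2^2=-\Delta/P$. In case III this is possible with $m_2=0$, since $4r/P$ is congruent to $4$ mod $m_0$ and to $-4r/p_+^2$ mod $\nu$.
\end{itemize}
In case III we have $P\Delta>0$. So Lemma \ref{approx} provides, for each $k$, integer solutions as close to all of these as we like. They are admissible, and define manifolds $M^*_k$ satisfying \eqref{match}.

The local solutions depend on $k$ only at the primes dividing $p_+$. Hence we can assume that the residues in Proposition \ref{inv}(b), and the values of $\Phi$ mod $\hat\Z_2$ and mod $\hat\Z_7$, do not depend on $k$. Since $p_+$ divides $\sigma^2$, we have
$$\big(4,\,2n_0,\,n_1+n_2,\,\pm(n_1-n_2)\big)\equiv w\,(2+\sigma,\,2-\sigma,\,2+j_k\sigma,\,2-j_k\sigma)\bmod p_+,$$
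where the sign is that of $-\Delta$. Thus $D=\pm D(j_k)$, and Proposition \ref{vary} yields
$$s_1(M_k^*)-s_1(M^*_0)\equiv_\ell\pm\frac{qk}{28},\qquad\ell=2,7,$$
with a sign independent of $k$. As $q$ is prime to 28, the 28 values $s_1(M^*_k)$ are distinct.

By Proposition \ref{28}, these values all solve $28s=28s_1(M)$, and this equation has exactly 28 solutions in $\Q/\Z$. So $s_1(M^*_k)=s_1(M)$ for some $k$. By Theorem \ref{KS}, $M$ is diffeomorphic to the non-negatively curved manifold $M^*_k$.\qed

\subsection{Proof of the Corollary}

By Proposition \ref{exc}, Eschenburg spaces are not exceptional, and neither are the spin manifolds among $M^t_{a,b}$ and $\bar M^t_{a,b}$. For the others we use the invariants computed in \cite[Sections 3 and 6]{EZ}.
\begin{itemize}
\item One has $s_3(S_{a,b})=-(a+b-2)/(6(a-b))$. This has even order when $r=|a-b|$ is odd.
\item For $\bar M^t_{a,b}$ one has $r=|a^2-tb^2|$ and $p_1=(3+4t)b^2u^2$. If $3\mid r$, then $p_1\equiv a^2u^2\not\equiv-u^2\bmod3$.
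\item For $\bar S_{a,b}$ one has $r=|a-b|$ and $p_1=(2a+2b+3)u^2$. If $3\mid r$, then $p_1\equiv au^2\bmod3$.
\end{itemize}
Together with Proposition \ref{exc}(a), this proves (b) and (c), and it proves (a) when $a^2\neq tb^2$. If $a^2=tb^2$, then $b=\pm1$, and $\bar M^t_{a,b}$ is diffeomorphic to $\bar S_{a^2,a^2}$ by \cite{EZ}. This manifold is covered by \cite{GZ2}.

Manifolds of type $\bar E_1$ are never exceptional. The 672 oriented manifolds of type $E_1$, see \cite{Re}, correspond to 12 values of $s_2$, two values of $s_3-4s_2$, and 28 values of $s_1$ for each such pair. Exactly $6\cdot28=168$ of them are exceptional, which proves (d).\qed

\begin{rem*}
No $M^*$ is exceptional, so the remaining cases require a different family. Indeed, in case I with $r$ odd one has $s_3\equiv_2\frac12$, and in case II $r$ is even. In case III, exactly one of $n_0\nu$ and $\beta$ is divisible by 3. Hence $x_B\equiv0\bmod3$, and $x_W$ is a square mod 3 when $3\mid r$. In case IV, $x_B\equiv3\bmod 8$, and \eqref{IV} shows that $s_3\equiv_20$ implies $2s_2\equiv_20$. A simple example which we leave open is $\bar S_{2,-1}$.
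\end{rem*}

\begin{thebibliography}{GKS}

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, {\it The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem[vdB]{vdB} F. van der Blij, {\it An invariant of quadratic forms mod 8}, Indag. Math. 21 (1959), 291--293.

\bibitem[Br]{Br} E. Brieskorn, {\it Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966), 1--14.

\bibitem[EU]{EU} C. Escher and S. K. Ultman, {\it Cohomology rings of certain seven dimensional manifolds}, arXiv:0810.2056.

\bibitem[EZ]{EZ} C. Escher and W. Ziller, {\it Topology of non-negatively curved manifolds}, arXiv:1206.5997.

\bibitem[Go]{Go} S. Goette, {\it Adiabatic limits of Seifert fibrations, Dedekind sums, and the diffeomorphism type of certain 7-manifolds}, arXiv:1108.5614.

\bibitem[GKS]{GKS} S. Goette, M. Kerin and K. Shankar, {\it Highly connected 7-manifolds and non-negative sectional curvature}, Ann. of Math. 191 (2020), 829--892.

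\bibitem[Gd]{Gd} M. J. Goodman, {\it On the moduli spaces of metrics with nonnegative sectional curvature}, arXiv:1712.01107.

\bibitem[GZ1]{GZ1} K. Grove and W. Ziller, {\it Curvature and symmetry of Milnor spheres}, Ann. of Math. 152 (2000), 331--367.

\bibitem[GZ2]{GZ2} K. Grove and W. Ziller, {\it Lifting group actions and nonnegative curvature}, arXiv:0801.0767.

\bibitem[HLY]{HLY} Y.-H. He, Z. Liu and S.-T. Yau, {\it Positive sectional curvature on all smooth 7-spheres}, arXiv:2609.29426.

\bibitem[Ka1]{Ka1} T. Kawasaki, {\it The signature theorem for V-manifolds}, Topology 17 (1978), 75--83.

\bibitem[Ka2]{Ka2} T. Kawasaki, {\it The index of elliptic operators over V-manifolds}, Nagoya Math. J. 84 (1981), 135--157.

\bibitem[KS1]{KS1} M. Kreck and S. Stolz, {\it A diffeomorphism classification of 7-dimensional homogeneous Einstein manifolds with $\SU(3)\times\SU(2)\times{\rm U}(1)$-symmetry}, Ann. of Math. 127 (1988), 373--388.

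\bibitem[KS2]{KS2} M. Kreck and S. Stolz, {\it Some nondiffeomorphic homeomorphic homogeneous 7-manifolds with positive sectional curvature}, J. Differential Geom. 33 (1991), 465--486; correction, 49 (1998), 203--204.

\bibitem[Kr1]{Kr1} B. Kruggel, {\it A homotopy classification of certain 7-manifolds}, Trans. Amer. Math. Soc. 349 (1997), 2827--2843.

\bibitem[Kr2]{Kr2} B. Kruggel, {\it Kreck-Stolz invariants, normal invariants and the homotopy classification of generalised Wallach spaces}, Quart. J. Math. 49 (1998), 469--485.

\bibitem[Re]{Re} P. Reiser, {\it Free circle actions and positive Ricci curvature on manifolds with the cohomology ring of $S^2\times S^5$}, arXiv:2603.29838.

\bibitem[Za]{Za} D. Zagier, {\it Higher dimensional Dedekind sums}, Math. Ann. 202 (1973), 149--172.

\end{thebibliography}

\end{document}
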